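\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\d}{\mathrm{d}}

\title{The Asymptotic Evaluation of Relativistic Spin Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic formula proposed by Baez, Christensen and Egan for relativistic spin networks is proved for every 4-edge-connected graph with generic labels, in both Riemannian and Lorentzian signature. Its main term comes from degenerate geometries and has been thought to hide the Regge action. This term is shown to be absent when the labels are the areas of any Lorentzian 4-simplex with one past and four future tetrahedra. For generic areas of this kind the Lorentzian $10j$ symbol oscillates, with the Regge action appearing at leading order, while the Riemannian symbol decays faster than any power.
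\end{abstract}

\section{Introduction}

A relativistic spin network is evaluated by attaching a point of $S^3$ to each vertex of a labelled graph and integrating a product of characters, one for each edge \cite{B}. The Lorentzian evaluation is the analogous integral over hyperbolic space $H^3$. For the complete graph on five vertices these are the $10j$ symbols, the amplitudes for a 4-simplex in the Barrett--Crane models of quantum gravity \cite{BC1,BC2}. The labels are then the areas of the ten triangles. The basic question is whether the Einstein action appears when the areas are multiplied by a large number $\lambda$, as it does in the three-dimensional formula of Ponzano and Regge \cite{PR,Rob}.

Barrett and Williams \cite{BW} found stationary points of the integral whose phase is the Regge action. These contribute at order $\lambda^{-9/2}$. Baez, Christensen and Egan \cite{BCE} found numerically that the symbol is instead of order $\lambda^{-2}$ and does not oscillate. They conjectured that for a large class of graphs the leading term is a `degenerate' evaluation, in which $S^3$ or $H^3$ is replaced by $\R^3$. In particular, the Lorentzian $10j$ symbol would be asymptotic to $1/16$ of the Riemannian one. Barrett and Steele \cite{BS} and Freidel and Louapre \cite{FL} studied the $10j$ symbols by stationary phase. The accepted conclusion is that the degenerate term dominates for generic areas in both signatures.

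In this paper the conjectured formula is proved, with an additive error term, for all 4-edge-connected graphs with generic labels (Theorem \ref{thm:graph}). The accepted conclusion does not follow from it, because the degenerate term can vanish. It does so for every simplex of one of the two causal types of Lorentzian 4-simplex (Theorem \ref{thm:14}). For generic simplices of this type the Regge action appears at leading order and the factor $1/16$ fails. The symbol also changes sign infinitely often, contrary to the positivity suggested in \cite{BCh}.

Section 2 defines the integrals. Section 3 proves a rigidity theorem for vector-valued flows on a graph, which is used in Section 4 to bound the contributions of the stationary points without listing them. Section 5 gives the expansion of the Lorentzian $10j$ symbol, with a closed formula for the amplitude of the Regge term. Section 6 relates the terms to the geometry of the 4-simplex.

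A statement holds for \emph{generic} labels if it holds outside a closed cone of measure zero. The asymptotic formulae are proved only for such labels, and the case where all the labels are equal is not covered.

\section{The Graph Integrals}

Let $\Gamma$ be a graph with edge set $E$, a base vertex $o$ and $N\geq1$ other vertices. Multiple edges are allowed. Loops only multiply the evaluation by a constant, and are excluded except in Section 3. It is assumed that $\Gamma$ is \emph{4-edge-connected}: at least four edges leave each non-empty proper set of vertices. This holds for the graph dual to the boundary of any convex 4-polytope. An edge $e$ runs from $e(0)$ to $e(1)$ and has a label $a_e>0$.

Let $X$ be $S^3$ or $H^3$, and put $s(r)=\sin r$ or $\sinh r$ accordingly. Assign a point $x_v\in X$ to each vertex, with $x_o$ fixed, and let $r_e$ be the distance from $x_{e(0)}$ to $x_{e(1)}$. The evaluation is
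\begin{equation}\label{I}
I(a)=\int_{X^N}\prod_{e\in E}\frac{\sin a_er_e}{s(r_e)}\prod_{v\neq o}\frac{\d x_v}{2\pi^2}.
\end{equation}
It is written $I_R$ for $S^3$ and $I_L$ for $H^3$. In the first case $a_e=n_e+1$, where the spins $n_e$ are non-negative integers with an even sum at each vertex, and $I_R$ is $(-1)^{\sum n_e}$ times the invariant of \cite{B}. In $I_R(\lambda a)$, the number $\lambda$ is restricted to values for which these conditions hold.

The integral $I_L$ is known to converge \cite{BB,Chr,Kam}. The form needed here has a short proof, which uses spanning trees as in \cite{Chr}.

\begin{lem}\label{lem:conv}
The function $\prod_e e^{-r_e}$ is integrable on $(H^3)^N$.
\end{lem}

\begin{proof}
Let $c(t)$ be the number of components left when the edges with $r_e>t$ are deleted. A spanning tree $T$ of least total length has $c(t)-1$ such edges. If $c(t)>1$, then $\Gamma$ has at least $2c(t)\geq(2+2/N)(c(t)-1)$ of them. Integrating over $t$ gives $\sum_E r_e\geq(2+2/N)\sum_T r_e$. So the function is bounded by the sum over all spanning trees of $\prod_T e^{-(2+2/N)r_e}$. Each term is integrable, since a sphere of radius $r$ has area $O(e^{2r})$.
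\end{proof}

The next lemma describes how a configuration can go to infinity.

\begin{lem}\label{lem:cluster}
Consider a sequence of configurations $(z_v)$ in $H^3$ with unbounded diameter. After passing to a subsequence and applying orientation-preserving isometries, there is a non-empty set $B$ of vertices, not containing $o$, such that $z_v$ converges in $H^3$ for $v\in B$, and all the other $z_v$ converge to a single point $\zeta$ at infinity.
\end{lem}

\begin{proof}
One can assume that the same vertex $b$ is always farthest from $z_o$, and that its distance tends to infinity. Move $z_b$ to the origin and $z_o$ onto a fixed ray from the origin, ending at $\zeta$. All the points then lie in the closed horoball at $\zeta$ whose boundary passes through the origin. This horoball together with $\zeta$ is compact, so a subsequence converges.
\end{proof}

For vectors $p_e$ on the edges, put $(\partial p)_v=\sum_{e(1)=v}p_e-\sum_{e(0)=v}p_e$. A \emph{flow} is a solution of $\partial p=0$. It is real if $p_e\in\R^3$ and complex if $p_e\in\C^3$, and it has \emph{lengths} $a$ if $p_e\cdot p_e=a_e^2$ for each $e$. The dot product is always bilinear. The degenerate evaluation of \cite{BCE} is \eqref{I} with $X=\R^3$ and $s(r)=r$. As in that paper, it is defined by its Fourier transform,
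\begin{equation}\label{D}
D(a)=(4\pi)^N\prod_e a_e\int_{(S^2)^E}\prod_{v\neq o}\delta^3\bigl((\partial p)_v\bigr)\prod_e\d\xi_e,\qquad p_e=a_e\xi_e,
\end{equation}
where $\d\xi$ has total mass 1. It is shown below that for generic $a$ the constraints in \eqref{D} have independent differentials. Then $D(a)$ is finite, and it is positive exactly when there is a real flow with lengths $a$.

\section{Rigidity of Flows}

Identify $\C^3$ with the traceless $2\times2$ matrices by means of the Pauli matrices, so that $p$ has eigenvalues $\pm\sqrt{p\cdot p}$. For $p\in(\C^3)^E$, not necessarily a flow, consider the equations
\begin{equation}\label{hinge}
g_{e(0)}\,p_e\,g_{e(0)}^{-1}=g_{e(1)}\,p_e\,g_{e(1)}^{-1},\qquad e\in E,
\end{equation}
for elements $g_v\in\SL(2,\C)$. Call $p$ \emph{rigid} if every solution has $g_v=\pm g_o$ for all $v$. Call it \emph{regular} if the linearised equations
\begin{equation}\label{reg}
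(y_{e(1)}-y_{e(0)})\times p_e=0,\qquad y_v\in\C^3,
\end{equation}
have only constant solutions. Regularity is an open condition.

For a flow with all $p_e\neq0$, regularity says that the map $p\mapsto(p_e\cdot p_e)$ from flows to $\C^E$ is a submersion at $p$. Indeed, $\sum c_e\,p_e\cdot q_e$ vanishes for all flows $q$ exactly when $c_ep_e$ has the form $y_{e(1)}-y_{e(0)}$. For a real flow, \eqref{reg} is also the condition for a linear relation between the differentials of the constraints in \eqref{D}.

\begin{lem}\label{lem:stable}
Let $p$ be a regular and rigid complex flow with non-zero complex lengths $a_e$. Suppose that each non-empty set $B$ of vertices with $o\notin B$ satisfies one of the following conditions.
\begin{itemize}
\item[(i)] No sum $\sum\pm a_e$ over the edges leaving $B$ is zero.
\item[(ii)] $B$ is a single vertex, and the $p_e$ on the edges leaving it have no common eigenvector.
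\end{itemize}
Then every element of $(\C^3)^E$ near $p$ is regular and rigid.
\end{lem}

\begin{proof}
Suppose there is a sequence $q\to p$ for which \eqref{hinge} has non-trivial solutions $g$, normalised by $g_o=1$. If these are bounded, a subsequence converges to a solution for $p$, which after changing signs is $g_v=1$. By regularity the equations have injective differential in $g$ at this point. So for $q$ near $p$ the trivial solution is the only one in a fixed neighbourhood, which is a contradiction.

Otherwise, regard $H^3$ as the positive Hermitian matrices in $\SL(2,\C)$, and its sphere at infinity as the set of lines in $\C^2$. Apply Lemma \ref{lem:cluster} to $z_v=g_vg_v^\dagger$. The isometries multiply all the $g_v$ on the left by a common element, which preserves \eqref{hinge}. One can therefore assume that $g_v$ converges to some $h_v$ for each $v\in B$.

The axis of a matrix with distinct eigenvalues is the geodesic joining its two eigenlines. The axis of $q_e$ stays at a bounded distance from the origin. By \eqref{hinge}, the axis of $g_vq_eg_v^{-1}$ therefore stays at a bounded distance from both $z_v$ and $z_u$, where $v$ and $u$ are the ends of $e$. If $v\in B$ and $u\notin B$, then $z_u\to\zeta$, and so $\zeta$ is an eigenline of $h_vp_eh_v^{-1}$. Thus (ii) fails for $B$.

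Now add the equations $h_v(\partial p)_vh_v^{-1}=0$ for $v\in B$. The edges inside $B$ cancel, leaving $\sum\pm h_vp_eh_v^{-1}=0$, summed over the edges leaving $B$. Applying this to the common eigenvector shows that (i) fails too.
\end{proof}

The following proposition is proved by building up the graph one step at a time, a method familiar from the rigidity theory of frameworks \cite{Con}.

\begin{prop}\label{prop:rigid}
On a 4-edge-connected graph, every complex flow outside a proper algebraic subset is regular and rigid.
\end{prop}

\begin{proof}
The regular and rigid flows form a constructible set, by Chevalley's theorem. It is therefore enough to find a non-empty set of them which is open in the ordinary topology.

A theorem of Lov\'asz \cite[\S6]{Lov} states that every 4-edge-connected graph is obtained from a single vertex by a sequence of two operations, each of which preserves 4-edge-connectivity. The first adds an edge, possibly a loop. The second subdivides two distinct edges and identifies the two new vertices. The proposition is trivial for a single vertex. Suppose it holds for $\Gamma$, and let $\Gamma'$ be the result of one operation.

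Deleting two edges does not disconnect $\Gamma$, so a flow can take arbitrary values on any two edges. Also the map to squared lengths is somewhere a submersion. Hence there is a regular and rigid flow $p$ on $\Gamma$ with two further properties. Its lengths satisfy no non-trivial linear relation with coefficients in $\{0,\pm1,\pm2\}$, and $(p_e\cdot p_f)^2\neq a_e^2a_f^2$ for $e\neq f$. The latter means that $p_e$, $p_f$ and $p_e\times p_f$ are a basis, and that $p_e$ and $p_f$ have no common eigenvector.

For the first operation, extend $p$ by zero on the new edge. Lemma \ref{lem:stable} applies to $p$ on $\Gamma$. So for all nearby flows on $\Gamma'$, the equations on the old edges already imply regularity and rigidity.

For the second, let $w$ be the new vertex, lying on $e$ and $f$. Extend $p$ by keeping the same vector on both halves of each of these edges. A solution of \eqref{hinge} on $\Gamma'$ restricts to one on $\Gamma$, so one can take $g_v=\pm1$ at the old vertices. Then $g_w$ commutes with $p_e$ and $p_f$, and is also $\pm1$. Thus the extended flow is rigid, and in the same way it is regular. The set $B=\{w\}$ satisfies (ii). Any other $B$ contains some but not all of the old vertices, so some edge of $\Gamma$ leaves it. The length of that edge occurs exactly once among the edges of $\Gamma'$ leaving $B$, and no length occurs more than twice. So (i) holds, and Lemma \ref{lem:stable} applies on $\Gamma'$.
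\end{proof}

The space of complex flows has dimension $3(|E|-N)=|E|+m$, where
$$m=2|E|-3N.$$
By the algebraic form of Sard's theorem and the theorem on the dimension of fibres, generic labels $a$ have the following properties.
\begin{itemize}
\item[(G1)] No sum $\sum\pm a_e$ over a non-empty set of edges is zero.
\item[(G2)] All complex flows with lengths $a$ are regular. They therefore form a complex manifold $F_a$ of dimension $m$.
\item[(G3)] The flows in $F_a$ which are not rigid lie in an algebraic subset of dimension less than $m$.
\end{itemize}
These properties are assumed in the next two sections.

\section{Asymptotic Evaluations}

Following \cite{BS}, the weight of an edge with ends at $x$ and $y$ is written
\begin{equation}\label{kir}
\frac{\sin\lambda ar}{s(r)}=\frac{\lambda ar}{s(r)}\int e^{i\lambda a\psi}\,\d\xi,\qquad \psi=\langle\xi,\exp_x^{-1}y\rangle,
\end{equation}
where $\xi$ runs over the unit tangent vectors at $x$. The phase and the factor $r/s(r)$ are real-analytic, also at $r=0$. Near a pair of antipodal points of $S^3$, the formula is applied to $x$ and $-y$, which changes the weight at most by a sign. Using a partition of unity, $I(\lambda a)$ becomes a sum of integrals
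\begin{equation}\label{osc}
\pm\lambda^{|E|}\int b\,e^{i\lambda\Phi},\qquad\Phi=\sum_ea_e\psi_e,
\end{equation}
in $3N+2|E|=6N+m$ variables, with $b$ real, smooth and of compact support. The standard estimates for such integrals are in \cite[\S7.7]{Hor}.

Both $S^3=\SU(2)$ and $H^3$ are subsets of $\SL(2,\C)$, and $x_o$ is taken to be 1. For a tangent vector $\xi$ at $x$, put $\theta(\xi)=-i\xi x^{-1}$ in the first case and $\theta(\xi)=\xi x^{-1}$ in the second. Then $\theta(\xi)\cdot\theta(\xi)=|\xi|^2$, and $\theta$ identifies the complexified tangent space with $\C^3$. For $S^3$ its values are real. The geodesics are $t\mapsto\exp(t\xi x^{-1})\,x$, so $\theta$ of the velocity is constant along a geodesic. Define
$$p_e=a_e\theta(\xi_e),\qquad g_v=x_v^{-1}.$$
The next lemma relates stationary points to flows. Similar descriptions are used for $\SU(2)$ networks in \cite{CM}.

\begin{lem}\label{lem:hess}
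At a stationary point of $\Phi$, the vectors $p$ form a flow in $F_a$ and $g$ solves \eqref{hinge}. The differential of $p$ maps the complexified kernel of the Hessian injectively into the tangent space of $F_a$. In particular the Hessian has rank at least $6N$.
\end{lem}

\begin{proof}
For one edge, the equation $\d_\xi\psi=0$ says that $y$ lies on the geodesic through $x$ with velocity $\xi$. Varying $y$ shows that it cuts out a manifold $M$ transversally. On $M$ the gradient of $\psi$ in $x$ is $-\xi$, and its gradient in $y$ is the velocity of the geodesic at $y$. This is the first variation formula if $r\neq0$, and follows by continuity if $r=0$. So on $M$
\begin{equation}\label{onM}
\theta(\nabla_y\psi)=\theta(\xi)=-\theta(\nabla_x\psi),\qquad[\,yx^{-1},\theta(\xi)]=0.
\end{equation}
These identities are unchanged if \eqref{kir} is applied to $x$ and $-y$.

At a stationary point the second identity gives \eqref{hinge}. The first gives $(\partial p)_v=\theta(\nabla_{x_v}\Phi)=0$ for $v\neq o$, and hence $\partial p=0$.

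A vector in the kernel of the Hessian is tangent to $M$ for each edge, so \eqref{onM} can be differentiated along it. Therefore the variation $\delta p$ is tangent to $F_a$, and $(\delta p,\delta g)$ solves the linearisation of \eqref{hinge}. The same is true for complex linear combinations of such vectors. Suppose that $\delta p=0$. The common values $p'_e$ of the two sides of \eqref{hinge} form another flow in $F_a$, and $y_v=\delta g_v\,g_v^{-1}$ solves \eqref{reg} for $p'$. Since $y_o=0$, (G2) gives $\delta g=0$. As $\theta$ is injective on the complexified tangent space, $\delta x=0$ and then $\delta\xi=0$.
\end{proof}

\begin{lem}\label{lem:tail}
For $H^3$, the stationary points lie in a compact set. There is a smooth cut-off function of compact support, equal to 1 near them, whose insertion changes $I_L(\lambda a)$ by $O(\lambda^{-k})$ for every $k$.
\end{lem}

\begin{proof}
Take a partition of unity on $H^3$ with uniformly bounded derivatives, subordinate to unit balls with bounded overlap. Use the product partition on $(H^3)^N$, and consider the piece centred at a configuration $z$. If $r_e(z)\leq3$, use \eqref{kir} for the edge $e$. Otherwise write the sine as a sum of two exponentials, with phases $\epsilon_ea_er_e$ and $\epsilon_e=\pm1$.

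Use normal coordinates at the points $z_v$. Since $\cosh r_e$ is a Minkowski inner product, $e^{-r_e(z)}\cosh r_e$ is bounded below and has bounded derivatives, uniformly in $z$. It follows that the derivatives of the phase are uniformly bounded. Apart from powers of $\lambda$, the amplitude and its derivatives are $O(\prod e^{-r_e(z)})$.

The gradient of the phase is bounded away from zero on all pieces for which $z$ has sufficiently large diameter. If not, there is a sequence of points with diameter tending to infinity and gradient tending to zero. Apply Lemma \ref{lem:cluster}, and assume that the choices of representation and the signs $\epsilon_e$ are constant along the sequence. Use the upper half-space model with $\zeta=\infty$. Move the vertices in $B$, and the vectors $\xi_e$ based at them, by dilations. This motion has bounded speed and changes only the terms for the edges leaving $B$. For each of these, the differential of $r_e$ at the end in $B$ tends to the differential of $-\log(\text{height})$. So the derivative of the phase tends to $-\sum\epsilon_ea_e$, which is not zero by (G1). This is a contradiction.

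Integration by parts now bounds all but finitely many of the pieces by $C_k\lambda^{-k}\prod e^{-r_e(z)}$. These bounds can be summed by Lemma \ref{lem:conv}.
\end{proof}

The first main result follows from these two lemmas.

\begin{thm}\label{thm:graph}
Let $\Gamma$ be a 4-edge-connected graph with $N+1$ vertices. For generic labels $a$, as $\lambda\to\infty$,
$$I_L(\lambda a)=\lambda^{|E|-3N}\bigl(D(a)+o(1)\bigr),\qquad I_R(\lambda a)=2^N\lambda^{|E|-3N}\bigl(D(a)+o(1)\bigr).$$
If there is a real flow with lengths $a$, as there is for a non-empty open set of labels, then $D(a)>0$. If there is none, then $D(a)=0$ and $I_R(\lambda a)=O(\lambda^{-k})$ for every $k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:tail} there are only finitely many integrals \eqref{osc} to consider, and their supports can be made small. Call a configuration \emph{totally parallel} if every $x_v$ is $\pm1$. There is one of these for $H^3$. There are $2^N$ for $S^3$, and they contribute equally because the sum of the spins at each vertex is even.

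Near $x_v=1$, use normal coordinates $y_v\in\R^3$. The phase vanishes at $y=0$, so it can be written $\Phi=\sum_{v\neq o}y_v\cdot P_v(y,\xi)$. At $y=0$ the $P_v$ are the constraints in \eqref{D}. Away from their zeros there are no stationary points with small $y$. Near their zeros, (G2) shows that $y$ and $P$ can be taken as part of a coordinate system. In these coordinates the phase is $y\cdot P$, and the only stationary points have $y=P=0$. Stationary phase gives $\lambda^{|E|}(2\pi/\lambda)^{3N}$ times a series in $i/\lambda$ with real coefficients. The integral is real, so the odd terms vanish. Comparing the first term with \eqref{D}, the contribution is
\begin{equation}\label{deg}
\lambda^{|E|-3N}\bigl(D(a)+D'(a)\lambda^{-2}+O(\lambda^{-4})\bigr)
\end{equation}
for some number $D'(a)$. Every term vanishes if there is no real flow with lengths $a$.

Now take any other stationary point. By Lemma \ref{lem:hess} there are analytic coordinates $(u,w)\in\R^{6N}\times\R^m$ near it in which the Hessian in $u$ is non-degenerate. Stationary phase in $u$ gives
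$$\lambda^{|E|-3N}\Bigl(\int b_0(w)\,e^{i\lambda\phi(w)}\,\d w+O(\lambda^{-1})\Bigr),$$
where $\phi(w)=\Phi(u(w),w)$ and $u(w)$ solves $\d_u\Phi=0$.

Suppose that $\phi$ is constant. Then the points $(u(w),w)$ form an $m$-dimensional analytic manifold of stationary points which are not totally parallel. The corresponding flows are therefore not rigid. By Lemma \ref{lem:hess}, the map $w\mapsto p$ extends to a local biholomorphism from $\C^m$ to $F_a$. A polynomial which vanishes on the image of the real $w$ then vanishes on an open subset of $F_a$. This contradicts (G3). So the analytic function $\phi$ is not constant, $\d\phi\neq0$ almost everywhere, and the integral over $w$ tends to zero. This proves the two formulae.

For $S^3$ the flow at a stationary point is real, so without a real flow there are no stationary points. Finally, the real flows are Zariski dense in the complex ones. Some real flow with non-zero vectors is therefore regular, and the lengths of the nearby real flows fill an open set.
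\end{proof}

The theorem does not extend to all 3-edge-connected graphs. For the tetrahedron, $I_R$ is the square of a $6j$ symbol, which oscillates at leading order \cite{Rob}.

\section{The Lorentzian 4-Simplex}

Let $\Gamma$ be the complete graph on $1,\dots,5$, with $o=5$. Regard $H^3$ as the future unit vectors in Minkowski space, with signature $(+,-,-,-)$.

A \emph{Lorentzian 4-simplex} is a non-degenerate simplex in Minkowski space whose five tetrahedra are spacelike. Let $V$ be its volume, $V_i$ the volume of the $i$-th tetrahedron and $b_i$ the barycentric coordinate which vanishes on it. The vectors $N_i=\sqrt{12V}\,\nabla b_i$ are timelike, so $N_i=\nu_ix_i$ with $x_i\in H^3$. The usual volume formulae give
\begin{equation}\label{simplex}
\sum_iN_i=0,\quad\nu_i^2=\frac{3V_i^2}{4V},\quad|\det(N_1,\dots,N_4)|=6V,\quad a_{ij}=|\nu_i\nu_j|\sinh r_{ij},
\end{equation}
where $a_{ij}$ is the area of the triangle common to tetrahedra $i$ and $j$. Conversely, five timelike vectors which span and sum to zero come from a simplex, unique up to translation. The $r_{ij}$ are the dihedral angles, and the Regge action is
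$$S=\sum_{i<j}\epsilon_{ij}a_{ij}r_{ij},\qquad\epsilon_{ij}=-\operatorname{sign}(\nu_i\nu_j).$$
Let $J$ be the absolute value of the Jacobian of the ten squared areas with respect to the ten squared edge lengths, and put
\begin{equation}\label{C}
C=\frac1{2^{15}}\Bigl(\frac3\pi\Bigr)^{3/2}\frac{V_1V_2V_3V_4V_5}{V^{7/2}J^{1/2}}.
\end{equation}

Let $Q$ be the 9-dimensional manifold of configurations of five distinct points of $H^3$, not all on a geodesic, modulo orientation-preserving isometries. For any signs $\epsilon$ and fixed $a$, the function $\Phi_\epsilon=\sum\epsilon_{ij}a_{ij}r_{ij}$ is smooth on $Q$. Put $\omega_{ij}=\epsilon_{ij}a_{ij}/\sinh r_{ij}$ and $\omega_{ii}=-\sum_{j\neq i}\omega_{ij}\cosh r_{ij}$. Then $\Phi_\epsilon$ is stationary when
\begin{equation}\label{stress}
\sum_j\omega_{ij}x_j=0\quad\text{for each }i.
\end{equation}
If the $x_i$ span Minkowski space, this means that $\omega=\pm\nu\nu^T$ with $\sum\nu_ix_i=0$. These stationary points are thus the Lorentzian 4-simplices with areas $a$, and $\Phi_\epsilon=\pm S$ there \cite{BW,BS}. Let $\kappa$ be the signature of the Hessian, for the signs $\epsilon$ used in $S$. The other stationary points on $Q$ lie in a hyperbolic plane and will be called \emph{planar}.

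\begin{thm}\label{thm:10j}
For generic areas $a$, the Lorentzian $10j$ symbol is
\begin{align*}
I_L(\lambda a)={}&D(a)\lambda^{-2}+D'(a)\lambda^{-4}-\lambda^{-9/2}\sum_\sigma C_\sigma\cos\Bigl(\lambda S_\sigma+\frac{\pi\kappa_\sigma}4\Bigr)\\
&+\lambda^{-9/2}\sum_\tau C_\tau\cos(\lambda S_\tau+\gamma_\tau)+O(\lambda^{-11/2}).
\end{align*}
The first sum is over the isometry classes of Lorentzian 4-simplices with areas $a$, and $C_\sigma$ is given by \eqref{C}. The second is over the planar stationary points, up to $\epsilon\mapsto-\epsilon$, with $S_\tau$ the value of $\Phi_\epsilon$ and with constants $C_\tau>0$ and $\gamma_\tau$. Both sums are finite, and the frequencies $|S_\sigma|$, $|S_\tau|$ are all distinct and non-zero. If there is no real flow with lengths $a$, then $D(a)=D'(a)=0$.
\end{thm}

\begin{proof}
The first two terms are \eqref{deg}. The first step is to show that for generic $a$ the stationary points which are not totally parallel all lie in $Q$.

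If the points lie on a geodesic, adding the stationarity equations for the vertices at one extreme gives a relation forbidden by (G1). Suppose instead that some of the points coincide. Adding the equations over each group of coincident vertices gives \eqref{stress} for the distinct points, with the $\omega_{ij}$ between two groups added together. If the distinct points are linearly independent, these totals vanish, which again contradicts (G1).

The remaining case is that of four distinct points in a plane, say with $x_1=x_2$. The points have five parameters, the solutions of \eqref{stress} have one, and there are three more for dividing the totals between $\omega_{1j}$ and $\omega_{2j}$. The equation at vertex 1 then determines $a_{12}$. So these labels lie in a semialgebraic set of dimension at most 9, and are not generic. (This case is listed as generic in \cite{BS}.) Planar points of $Q$ at which $\omega$ has rank one have $7+2$ parameters, and are excluded in the same way.

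The second step is to show that the Hessians on $Q$ are non-degenerate. The map $(x,a)\mapsto\d_x\Phi_\epsilon$ is transverse to the zero section unless there is a non-zero vector in the kernel of the Hessian on which all the $\d r_{ij}$ vanish. If the $x_i$ span, the $\d r_{ij}$ have no common kernel. At a planar point their common kernel consists of the displacements $f_i$ normal to the plane, modulo linear functions of the $x_i$. On this two-dimensional space the Hessian is $-\sum_{i,j}\omega_{ij}f_if_j$, which is non-degenerate because $\omega$ has rank two. So the map is transverse. By Sard's theorem the Hessians are non-degenerate for $a$ outside a null set, and this set is semialgebraic.

By Lemma \ref{lem:tail} and the description of the phase near $x_v=1$, the stationary points in $Q$ form a compact set, and so a finite one. Near them the product of sines in \eqref{I} is
$$-2^{-10}\sum_\epsilon\Bigl(\prod\epsilon_{ij}\Bigr)e^{i\lambda\Phi_\epsilon}.$$
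Stationary phase in nine variables gives terms of the stated form, and $\prod\epsilon_{ij}=1$ for a simplex. Outside a semialgebraic null set the stationary points form finitely many analytic branches in $a$. On a branch, the stationary value has differential $\sum\epsilon_{ij}r_{ij}\,\d a_{ij}$. This determines $\epsilon$, and the configuration up to reflection. So two frequencies coincide, or one vanishes, only on a hypersurface.

The last step is to calculate $C_\sigma$. Put $G_{ij}=\cosh r_{ij}$, and let $\Delta$ be the absolute value of the Gram determinant of $x_1,x_2,x_3,x_5$. The measure for $x_1,x_2,x_3$ becomes $16\pi^2\Delta^{-1/2}$ times Lebesgue measure in the corresponding $G_{ij}$, and that for $x_4$ becomes $2\Delta^{1/2}\delta(\det G)$ times Lebesgue measure. As in \cite{FL}, the integral near the simplex and its mirror image is therefore
\begin{equation}\label{gram}
\frac2{\pi^6}\int\delta(\det G)\prod_{i<j}\sin(\lambda a_{ij}r_{ij})\,\d r_{ij}.
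\end{equation}
The stationary point satisfies $\epsilon_{ij}a_{ij}=\mu\,\partial\det G/\partial r_{ij}$ for a multiplier $\mu$. Its stationary phase amplitude is $(2\pi/\lambda)^{9/2}h^{-1/2}$, where $h$ is the absolute value of the Jacobian of $(r,\mu)\mapsto(\mu\nabla\det G,\det G)$. Equivalently,
$$\d a=h\,\delta(\det G)\,\d r\,\d\mu$$
as measures on the ten-dimensional space of simplices. By \eqref{simplex} the adjugate of $G$ is $\pm36V^2\nu\nu^T/\prod\nu_i^2$, so $|\mu|=\prod\nu_i^2/(72V^2)$.

Let $H_{ij}=\nu_i\nu_jG_{ij}$, a symmetric matrix with zero row sums. The measure $\d H=\prod_{i<j}\d H_{ij}$ is Lebesgue measure on all symmetric matrices multiplied by the delta functions of the row sums. In the variables $\nu$ and $G$ it is $2^5\prod\nu_i^4\,\delta^5(G\nu)\,\d\nu\,\d G$. Diagonalising $G$ shows that $\delta^5(G\nu)\,\d\nu=\delta(\det G)\,\d|\nu|/|\nu|$, and $\mu$ is proportional to $|\nu|^2$ for fixed $G$. Also $\prod\nu_i^4\,\d G=\prod a_{ij}\,\d r$. Hence
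\begin{equation}\label{dH1}
\d H=\frac{2^4\prod a_{ij}}{|\mu|}\,\delta(\det G)\,\d r\,\d\mu.
\end{equation}
On the other hand, let $g$ be the Gram matrix of the four edges at the vertex opposite tetrahedron 5. The block $i,j\leq4$ of $H$ is $\frac12|\det g|^{1/2}g^{-1}$, and this map has Jacobian $2^{-10}$ in absolute value. Since $\d g$ is $2^{-6}$ times Lebesgue measure in the squared edge lengths,
\begin{equation}\label{dH2}
\d H=2^{-16}J^{-1}\prod2a_{ij}\,\d a.
\end{equation}
Equations \eqref{dH1} and \eqref{dH2} give
\begin{equation}\label{h}
h=\frac{2^{10}J}{|\mu|}=\frac{2^{23}V^7J}{27\prod V_i^2}.
\end{equation}
The terms $\epsilon$ and $-\epsilon$ of \eqref{gram} together have amplitude $2\pi^{-6}\cdot2^{-9}(2\pi)^{9/2}h^{-1/2}$, which is \eqref{C}.
\end{proof}

As a check on the constant, \eqref{C} can be evaluated for the regular Euclidean 4-simplex with areas $a$. This gives $16C=\frac{24}5(\frac35)^{3/4}\pi^{-3/2}a^{-9/2}$, the amplitude obtained for that case by computer algebra in \cite{BCE}.

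\section{Geometrical Interpretation}

The signs of the $\nu_i$ divide the tetrahedra of a Lorentzian 4-simplex into its past and future boundaries. There are two causal types, $(1,4)$ and $(2,3)$. For type $(1,4)$, the single tetrahedron is called the base. The following theorem needs no genericity assumption.

\begin{thm}\label{thm:14}
Let $\sigma$ be a Lorentzian 4-simplex of type $(1,4)$, with areas $a$. Then there is no real flow with lengths $a$. Moreover $J\neq0$ and $\kappa=1$. Up to isometry, $\sigma$ is the only simplex of type $(1,4)$ with these areas and with the same index for its base.
\end{thm}

\begin{proof}
Let the base be tetrahedron 5. In its rest frame, reversing the time if necessary, $N_5=(-T,0)$ and $N_i=(t_i,y_i)$ for $i\leq4$. Here $t_i>0$, $\sum t_i=T$ and $\sum y_i=0$. All sums in this proof are over indices from 1 to 4. By \eqref{simplex},
$$a_{i5}=T|y_i|,\qquad a_{ij}^2=|t_jy_i-t_iy_j|^2-|y_i\times y_j|^2.$$
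Put $W=T\sum|y_i|^2/t_i$. If vectors $u_i\in\R^3$ satisfy $\sum t_iu_i=0$ and $t_i|u_i|=|y_i|$, then
\begin{equation}\label{var}
\sum_{i<j}t_it_j|u_i-u_j|^2=W.
\end{equation}
Take $u_i=y_i/t_i$. Since the $y_i$ span $\R^3$,
\begin{equation}\label{less}
\sum_{i<j}\frac{a_{ij}^2}{t_it_j}=W-\sum_{i<j}\frac{|y_i\times y_j|^2}{t_it_j}<W.
\end{equation}
Suppose $p_{ij}=-p_{ji}$ is a real flow with lengths $a$, so that $p_{5i}=\sum_jp_{ij}$ and $\sum p_{5i}=0$. Then \eqref{var} also applies to $u_i=p_{5i}/(Tt_i)$, and
$$W=\sum_iu_i\cdot p_{5i}=\sum_{i<j}p_{ij}\cdot(u_i-u_j)\leq\Bigl(\sum_{i<j}\frac{a_{ij}^2}{t_it_j}\Bigr)^{1/2}W^{1/2}$$
by the Cauchy--Schwarz inequality. This contradicts \eqref{less}. (The argument is Thomson's principle for an electrical network with conductances $t_it_j$.)

For the other statements, describe $x_1,\dots,x_4$ by their distances $\rho_i$ and directions $n_i$ from $x_5$. The phase is
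$$\Phi(\rho,n)=\sum_ia_{i5}\rho_i-\sum_{i<j}a_{ij}r_{ij},$$
and $\sigma$ gives a stationary point $(\rho^*,n^*)$.

Distance is a convex function on $H^3\times H^3$, and its second variation is positive unless both points move along the geodesic joining them. No three of the points for $\sigma$ lie on a geodesic. So $\Phi(\rho,n^*)$ is concave in $\rho$, with a unique and non-degenerate maximum at $\rho^*$.

Next fix $\rho=\rho^*$. The distance $r_{ij}$ is a strictly concave function of $G_{ij}$, and $a_{ij}/\sinh r^*_{ij}=\nu_i\nu_j$. Therefore
$$\Phi(\rho^*,n)-\Phi(\rho^*,n^*)\geq-\sum_{i<j}\nu_i\nu_j(G_{ij}-G^*_{ij})=\frac12\Bigl|\sum_i\nu_i\sinh\rho_i^*\;n_i\Bigr|^2\geq0.$$
The first inequality is strict unless $G=G^*$, and near $n^*$ the difference is at least a positive multiple of $\sum(G_{ij}-G^*_{ij})^2$. So the Hessian on $Q$ is negative definite on the four radial directions and positive definite on the five angular ones. It is thus non-degenerate with signature 1, and $J\neq0$ by \eqref{h}.

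If $(\rho',n')$ comes from a second such simplex, then
$$\Phi(\rho',n^*)\leq\Phi(\rho^*,n^*)\leq\Phi(\rho^*,n')\leq\Phi(\rho',n')\leq\Phi(\rho',n^*).$$
Equality holds throughout, so the two simplices have the same dihedral angles. The areas fix the scale.
\end{proof}

Since $J\neq0$, the areas of the simplices of type $(1,4)$ form an open cone, which therefore contains generic integer points. These areas satisfy the strict tetrahedron inequalities at all five vertices of $\Gamma$. Thus the restriction noted in \cite{B}, that vectors with the given lengths should close at a vertex, can be met at each vertex separately. It cannot be met at all five with the same vectors.

\begin{cor}
Let $\sigma$ be a Lorentzian 4-simplex of type $(1,4)$ with generic areas $a$ and Regge action $S$. Then
$$I_L(\lambda a)=\lambda^{-9/2}\Bigl(-C\cos\Bigl(\lambda S+\frac\pi4\Bigr)+R(\lambda)+O(\lambda^{-1})\Bigr),$$
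where $C$ is given by \eqref{C} and $R$ is a finite sum of cosines with non-zero frequencies different from $|S|$. The quantity $\lambda^{9/2}I_L(\lambda a)$ has a positive upper limit and a negative lower limit. If the areas are integers, this remains true when $\lambda$ runs through the even integers, whereas $I_R(\lambda a)=O(\lambda^{-k})$ for every $k$.
\end{cor}

\begin{proof}
The formula and the bound on $I_R$ follow from Theorems \ref{thm:graph}, \ref{thm:10j} and \ref{thm:14}. The trigonometric sum is bounded, with mean zero and positive mean square, which gives the two limits. For integer areas the $\cosh r_{ij}$ at the isolated stationary points are algebraic numbers, and hence so are $e^{S_\sigma}$ and $e^{S_\tau}$. Since $e^\pi$ is transcendental, no non-zero integer combination of the frequencies is a multiple of $\pi$. So the mean and mean square over the even integers are the same as before.
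\end{proof}

The two signatures therefore behave differently. A stationary point on $S^3$ always gives a real flow. So for generic areas, whenever there is a Euclidean 4-simplex, the degenerate term is present and hides its Regge term. A stationary point on $H^3$ gives only a complex flow, and for type $(1,4)$ no real flow has the same lengths. Real flows also occur, under the name of vector geometries, among the stationary points of the later Lorentzian amplitude analysed in \cite{BDFHP}. Theorem \ref{thm:14} rules them out for these areas, whatever the other boundary data.

The simplest example has a regular base with areas $A$, and six further triangles of area $A'$. Equation \eqref{simplex} gives a Lorentzian 4-simplex for $1/3<A'/A<1/\sqrt6$. The corners and centre of a suitable hyperbolic square form a planar stationary point for the same areas. So planar points do occur for type $(1,4)$, and no claim is made that the Regge term is the only one of leading order. The question of which simplices of type $(2,3)$ have a real flow is left open.

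\end{document}
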